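\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weak limits of Riemannian 4-manifolds with tamed twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

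\begin{abstract}
The twistor space of a Riemannian 4-manifold is called tamed when its natural closed 2-form tames one of the almost complex structures $J_\pm$. Fine proved that a hyperk\"ahler $C^2$ limit of such manifolds contains no holomorphic 2-sphere, and asked whether $C^{1,\alpha}$ convergence is enough. We prove that $C^0$ convergence is enough and that, for $J_+$, so is Gromov--Hausdorff convergence. As a consequence, these manifolds cannot develop singularities while their scalar curvature and diameter stay bounded and their volume stays away from zero.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

Let $(M,g)$ be an oriented Riemannian 4-manifold. Its twistor space is the unit sphere bundle of $\Lambda^+$. On it there are the almost complex structure $J_+$ of Atiyah--Hitchin--Singer \cite{AHS}, the almost complex structure $J_-$ of Eells--Salamon \cite{ES}, and Reznikov's closed 2-form \cite{Rez}, which is the curvature of the vertical tangent bundle.

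Denote by $\sA\colon\Lambda^+\to\Lambda^+$ and $\sB\colon\Lambda^+\to\Lambda^-$ the two components of the curvature operator on $\Lambda^+$. Thus $\sA=W^++R/12$, where $R$ is the scalar curvature, and $\sB$ represents the trace-free Ricci tensor.

\begin{definition}
The twistor space is \emph{tamed} if
\begin{equation}\label{tame}
|\langle \sA\theta,\theta\rangle|>|\sB\theta|\,|\theta|\qquad\text{for all non-zero }\theta\in\Lambda^+ .
\end{equation}
We then call $g$ \emph{positive} or \emph{negative} according to the sign of $\sA$.
\end{definition}

Fine and Panov \cite[Theorem 4.4]{FP} showed that Reznikov's form tames $J_+$ for positive metrics and $J_-$ for negative ones. Anti-self-dual Einstein metrics with $R\neq0$ satisfy \eqref{tame}, while locally hyperk\"ahler metrics have $\sA=\sB=0$. The main theorem of Fine's article \cite{Fine} is the following statement with pointed $C^2$ convergence as its hypothesis.

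\begin{theorem}\label{main}
Let $(M_i,g_i)$ be Riemannian 4-manifolds with tamed twistor spaces and let $(X,g)$ be a locally hyperk\"ahler 4-manifold. Assume one of the following.
\begin{enumerate}
\item $(M_i,g_i)\to(X,g)$ in the pointed $C^0$ topology.
\item The $g_i$ are complete and positive, and $(M_i,g_i)\to(X,g)$ in the pointed Gromov--Hausdorff topology.
\end{enumerate}
Then no immersed 2-sphere in the universal cover of $X$ is holomorphic for one of the hyperk\"ahler complex structures.
\end{theorem}

Convergence is understood to respect orientations. This makes sense in the second case because positive metrics have positive Ricci curvature, so that on compact sets the Gromov--Hausdorff approximations can be taken to be embeddings \cite{CC}.

Fine asks in \cite[\S1.2]{Fine} whether his argument can be replaced by one which needs only $C^{1,\alpha}$ convergence. Theorem~\ref{main} answers this and dispenses with derivatives altogether. It assumes no bound on the curvature and no uniformity in \eqref{tame}. Since $J_\pm$ involve the Levi-Civita connection, they need not converge under its hypotheses.

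\subsection{Applications}

The reason for Fine's question is that $C^{1,\alpha}$ convergence is what a bound on the Ricci curvature provides. We can now remove the anti-self-dual Einstein equations from the compactness theorem of \cite{Fine}.

\begin{corollary}\label{compact}
Let $(M_i,g_i)$ be closed 4-manifolds with tamed twistor spaces. Suppose that $|R(g_i)|$ and the diameters are uniformly bounded and that the volumes have a positive lower bound. Then a subsequence converges in $C^{1,\alpha}$, for all $\alpha<1$, to a metric on a smooth closed 4-manifold.
\end{corollary}

\begin{proof}
By \eqref{tame}, $|\sA|+|\sB|\le C|R|$, so the Ricci curvature is bounded. By Anderson \cite{And}, either the conclusion holds or rescalings converge, in $C^{1,\alpha}$ and weakly in $W^{2,p}$, to a complete non-flat Ricci-flat manifold of Euclidean volume growth. Such a limit has $\sA=\sB=0$, so its universal cover is hyperk\"ahler. The cover is ALE \cite{BKN,CN} and so contains an embedded holomorphic sphere \cite{Kro}. Theorem~\ref{main} excludes this.
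\end{proof}

For Einstein metrics, Biquard \cite{Biq} found a related obstruction: $\det\sA$ must vanish at an orbifold point which is resolved by gluing in the Eguchi--Hanson metric. Ozuch \cite{Ozu} extended it to Gromov--Hausdorff degenerations with K\"ahler bubbles. Those arguments depend on the Einstein equations, whereas Corollary~\ref{compact} concerns an open curvature condition.

\begin{remark}
The conclusion of Theorem~\ref{main} does not extend to all compact curves in $X$ itself. The metrics $dt^2+e^{-2t/i}g_{T^3}$ have constant negative curvature and converge smoothly to the flat metric on $\R\times T^3$, which contains holomorphic tori. We do not treat spheres with branch points, nor Gromov--Hausdorff limits of negative metrics.
\end{remark}

\section{Proof of Theorem~\ref{main}}

Suppose that there is such a sphere $S$, and pull all the metrics back, by the exponential map, to a small disc bundle $U$ in its normal bundle $\pi\colon N\to S$. Then $g$ is hyperk\"ahler on $U$, with K\"ahler forms $\omega_1,\omega_2,\omega_3$. The zero section $S$ is holomorphic for the first complex structure and $S\cdot S=-2$. We shrink $U$ and pass to subsequences freely. In particular, the $g_i$ all have the same sign. If they are negative then $g_i\to g$ uniformly. If they are positive we use only that their distance functions converge uniformly on small balls.

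As in \cite{Fine}, the contradiction comes from integrating Reznikov's form over the twistor lift of a surface near $S$. In the negative case, treated in \S\ref{s:neg}, we find the surface by minimising area.

The positive case is longer. In \S\S\ref{s:lin}--\ref{s:coord} we linearise \eqref{tame} in harmonic charts and obtain estimates for the first derivatives of the metric. These are of H\"older type down to a certain scale, which varies from point to point. In \S\ref{s:trace} we read \eqref{tame} as a monotonicity property of the connection on $\Lambda^+$, which controls its restriction to every sufficiently regular surface. In \S\ref{s:fix} we use this to deform $S$ to a sphere on which Reznikov's form is positive, except near points where the H\"older estimate breaks down. In \S\ref{s:flux} we show that a breakdown at scale $r$ contributes at least $cr^{19/20}$ to the integral, while causing an error of at most $Cr^{21/20}$. The total integral is zero, and in \S\ref{s:end} this gives the contradiction.

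Constants $C,c>0$ are independent of $i$, and $D_r$ denotes a 2-dimensional disc.

\subsection{The curvature inequality}\label{s:alg}

For a bivector $\xi$ put
\[
\sigma(\xi)=\sqrt2\,\xi^+,\qquad F(\xi)=\sqrt2\,(\Rm\xi)^+,\qquad q(\xi)=\langle F(\xi),\sigma(\xi)\rangle .
\]
We orient $\Lambda^+$ so that the curvature of its Levi-Civita connection is the cross product with $F$. A bivector is decomposable exactly when $|\xi^+|=|\xi^-|$. Hence \eqref{tame} says that $q$ has a strict sign, that of $\sA$, on non-zero decomposable bivectors.

Suppose that $q\ge0$ on decomposable bivectors. Choose an orthonormal basis $\theta_j$ of $\Lambda^+$ in which the diagonal entries of $\sB^*\sB$ are equal. Summing $\langle\sA\theta_j,\theta_j\rangle\ge|\sB\theta_j|$ gives $\tr\sA\ge\sqrt3|\sB|$, that is, $R\ge\sqrt{12}\,|\Ric_0|$. In terms of the Schouten tensor $P=\frac12(\Ric-\frac R6g)$ we obtain
\begin{equation}\label{cone}
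|P|\le\tr P,\qquad \Ric\ge0,\qquad |F|\le C\tr P .
\end{equation}

\subsection{The negative case}\label{s:neg}

For a negative metric, every closed oriented embedded minimal surface satisfies
\begin{equation}\label{adj}
\chi(\Sigma)+\Sigma\cdot\Sigma<0 .
\end{equation}
This is the adjunction inequality of \cite[\S4.4]{FP}, which generalises results of Chen--Tian \cite{CT}. (By the Gauss and Ricci equations, the sum of the tangent and normal curvatures is at most $q(T\Sigma)$.) The negative case therefore follows from the next result.

\begin{proposition}\label{minimal}
If smooth metrics $g_i$ converge uniformly to $g$ on $U$, then for large $i$ the class $[S]$ is represented by a disjoint union of embedded $g_i$-minimal spheres.
\end{proposition}

\begin{proof}
Let $\Sigma_i$ minimise $g_i$-mass among integral cycles in $\overline U$ homologous to $S$. These cycles minimise $g$-mass locally up to a factor tending to $1$, so the usual comparison arguments \cite{Sim} apply. The isoperimetric inequality gives a uniform lower bound on the area ratios of small balls centred on the supports. Any sequence of the $\Sigma_i$, or of their blow-ups, with locally bounded mass subconverges to a minimising cycle, with convergence of the mass measures and local Hausdorff convergence of the supports.

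The limit of the $\Sigma_i$ has mass at most $\int_S\omega_1$. It is therefore calibrated, and so is an effective holomorphic cycle \cite{King}. Its intersection number with $S$ is negative, so it contains $S$, and by comparing areas it equals $S$. In particular $\Sigma_i$ avoids $\del U$ for large $i$.

By Allard's theorem \cite{Sim} there is $\eta>0$ such that a minimising cycle is smooth and of multiplicity one near points of density at most $1+2\eta$, and such that a non-zero minimising cycle in $\R^4$ with density at most $1+2\eta$ at infinity is a plane. Choose $r_0$ so that the area ratios of $S$ are below $1+\eta/2$ for radii up to $r_0$. We claim that for large $i$ those of $\Sigma_i$, in closed $g$-balls, are below $1+\eta$. Otherwise pick a centre at which this fails, and the largest radius $r_i\le r_0$ at which it does. Then $r_i\to0$. After rescaling by $r_i^{-1}$, the limit has area ratio at least $1+\eta$ at radius $1$ and at most $1+\eta$ at all larger radii. The second property makes it a plane, which contradicts the first.

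Hence $\Sigma_i$ is a smooth embedded surface. Moreover every blow-up limit of the sequence is a plane. So, after decreasing $r_0$, the surfaces $\Sigma_i$ are as close as we like to planes at all scales $r\le r_0$. By Reifenberg's theorem \cite{Rei}, $\Sigma_i\cap B_{cr}(x)$ lies in a topological disc in $\Sigma_i\cap B_r(x)$ for all $x\in\Sigma_i$ and $r\le r_0$.

The projection to $S$ of any loop in $\Sigma_i$ bounds a disc. Triangulate that disc finely and use the given loop on its boundary. Move the interior vertices to nearby points of $\Sigma_i$, then fill in the edges and the faces inside Reifenberg discs. This contracts the loop in $\Sigma_i$, so each component is a sphere.
\end{proof}

From now on all the metrics $g_i$ are positive.

\subsection{The linearised inequality}\label{s:lin}

A \emph{linear curvature} on an open set in $\R^4$ is a closed $\Lambda^+$-valued 2-form $F$, with measures as coefficients, whose block $\sA$ is symmetric and for which $q(\xi)\ge0$ for all constant decomposable $\xi$. The tensors $\Ric$ and $P$ are defined from $F$ algebraically and satisfy \eqref{cone}. Contracting $dF=0$ gives the Bianchi identity
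\[
\dv T=0,\qquad T=(\tr P)I-P .
\]
By \eqref{cone}, $T\ge0$ and the trace of $T$ on any 2-plane is at least $(2-\sqrt2)\tr P$. Mollification preserves linear curvatures.

The proof of the second estimate below is modelled on the gradient estimates of Trudinger--Wang for 2-convex functions \cite{TW}.

\begin{lemma}\label{linear}
Let $F$ be a linear curvature on $B_4$ of mass at most $1$, and let $0<t<1/2$.
\begin{enumerate}
\item If $\Sigma$ is a graph $y=w(x)$ with $\nabla w$ and $\nabla^2w$ bounded, then the mass of $F$ in $B_3\cap\{\dist(\cdot,\Sigma)<t\}$ is at most $Ct$.
\item The function $\Theta(z,t)=t^{-2}|F|(B_t(z))$ satisfies $\int_{B_2}\Theta(z,t)^4\,dz\le Ct^4|\log t|^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $t$ is small. Test $\dv T=0$ against $\chi\nabla\psi$, where $\chi$ is a cut-off function. The Hessian of $\psi=(|y-w(x)|^2+t^2)^{1/2}$ is the sum of a bounded form and a non-negative one. Within distance $t$ of $\Sigma$ the latter has two eigenvalues which are at least $c/t$. This proves (1).

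Next take $\psi=\log(|\cdot-z|^2+r^2)$. Then $\Delta\psi-|\nabla^2\psi|$ is non-negative, and is at least $cr^{-2}$ on $B_r(z)$. Since $\langle T,\nabla^2\psi\rangle\ge(\Delta\psi-|\nabla^2\psi|)\tr P$, we get $\Theta\le C$ in the interior.

Now mollify $F$ at scale $t$ and let $v$ be the Newtonian potential of the restriction of $\tr P$ to $B_3$. The bound on $\Theta$ gives $|v|\le C|\log t|$. Also, the original $\Theta(z,t)$ is at most $Ct\fint_{B_{3t}(z)}|\nabla v|$. By homogeneity it is enough to bound $\int|\nabla v|^4$ on interior balls when $|v|\le1$.

As $v$ is subharmonic, $\int|\nabla v|^2\le C$ on interior balls. The tensor $Y=P-\nabla^2v$ is trace-free and divergence-free. By \eqref{cone}, $|\nabla^2v|\le\Delta v+|Y|$ and
\[
f:=(\Delta v)^2-|\nabla^2v|^2-2\langle Y,\nabla^2v\rangle\ge|Y|^2 .
\]
For compactly supported $\phi$, integration by parts gives
\[
\int\phi f=\int \nabla^2\phi(\nabla v,\nabla v)-|\nabla v|^2\Delta\phi+2Y(\nabla v,\nabla\phi).
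\]
The choice $\phi=\chi^2$ shows that $\int f\le C$ on interior balls. Put $K=\int\chi^4|\nabla v|^4$. Choosing $\phi=\chi^4v$ and integrating $\chi^4\nabla^2v(\nabla v,\nabla v)$ by parts, we find
\[
\tfrac32\int\chi^4|\nabla v|^2\Delta v\le C(1+K^{3/4}),\qquad\text{whence}\qquad \int\chi^4|\nabla v|^2|\nabla^2v|\le C(1+K^{3/4}).
\]
Finally $K=-\int v\dv(\chi^4|\nabla v|^2\nabla v)\le C(1+K^{3/4})$, so $K\le C$.
\end{proof}

For the rest of the article $\alpha=19/20$.

\begin{lemma}\label{liouville}
Let $F$ be a linear curvature on $\R^2_x\times\R^2_y$ and put $\xi=\del_{x_1}\wedge\del_{x_2}$. Suppose that, for all large $L$ and small $t$,
\[
|F|(B_L)\le CL^{2+\alpha},\qquad \int_{D_L\times D_{tL}}q(\xi)\le Ct^{2+1/10}L^{2+\alpha}.
\]
Then $F=0$.
\end{lemma}

\begin{proof}
Put $F^1=\langle F,\sigma(\xi)\rangle$, so that $q(\xi)=F^1(\xi)$. We first show that $q(\xi)=0$. Let $t=L^{-20}$ and let $\tilde F$ be the mollification of $F$ at scale $tL$. For $n$ in a bounded subset of $\R^2_y$ put $w(x)=\chi(x/L)n$, where $\chi=1$ on $D_1$ and $\chi$ is supported in $D_2$. Let $\xi_w$ be the tangent bivector of the parametrised graph of $w$. Write $\tilde F_y$ for the pull-back of $\tilde F$ by $x\mapsto(x,w(x)+y)$, and set
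\[
E(y)=\int\langle\tilde F_y,\sigma(\xi_w)-\sigma(\xi)\rangle .
\]
The form $\langle\tilde F_0,\sigma(\xi_w)\rangle$ is non-negative. Together with Stokes's theorem for $\tilde F^1$, this gives
\begin{equation}\label{tilt}
\int_{D_L\times\{n\}}\tilde F^1\le\int_{D_{2L}\times\{0\}}\tilde F^1+E(0)\le Ct^{1/10}L^\alpha+E(0).
\end{equation}
The function $\sigma(\xi_w)-\sigma(\xi)$ is $O(L^{-1})$ and its gradient is $O(L^{-2})$. Hence $\fint_{D_L}|E|\le CL^{\alpha-1}$ and, by Cartan's formula, $|\nabla E(y)|\le CL^{-2}\int_{D_{2L}}|\tilde F|(x,w(x)+y)\,dx$. Summing Lemma~\ref{linear}(1) over dyadic tubes of radius between $tL$ and $L$, we get
\[
|E(0)|\le\fint_{D_L}|E|+C\int_{D_L}\frac{|\nabla E|}{|y|}\le CL^{\alpha-1}\log L .
\]
Integrating \eqref{tilt} in $n$ and letting $L\to\infty$ proves that $q(\xi)=0$.

We may now replace $F$ by a mollification at a fixed scale. By Lemma~\ref{linear}(1), $\int_{D_L}|F|(x,y)\,dx=o(L^2)$ for each $y$. The equality $q(\xi)=0$ forces $\sB\xi^+=-\sA_{11}\xi^-$, where $\sA_{11}$ is the diagonal entry of $\sA$ in the direction $\xi^+$. Regarding $x$ and $y$ as complex coordinates, we can therefore write
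\[
F^1=f_1\,dy_1\wedge dy_2+\operatorname{Re}(f_2\,dx\wedge dy).
\]
Since $dF^1=0$, the function $f_2$ is holomorphic in $x$, and so it vanishes by the growth bound. Then $f_1$ is independent of $x$ and vanishes too. Thus $\sA\xi^+=0$ and $\sB\xi^+=0$. Applying $\langle\sA\theta,\theta\rangle\ge|\sB\theta||\theta|$ to $\theta=\xi^++s\theta'$ and letting $s\to0$ gives $\sB=0$. So $F$ is closed and self-dual, hence harmonic, and the growth bound makes it zero.
\end{proof}

\subsection{Harmonic charts}\label{s:charts}

For a harmonic map $u$ to $\R^4$, let $H$ be the matrix $\langle du^a,du^b\rangle$. Given a ball $B$, put $u_B=(\fint_BH)^{-1/2}u$, let $H_B$ be the corresponding matrix, and set
\[
\osc(B)=\fint_B|H_B-I| .
\]
A harmonic embedding $u$ of a ball is an \emph{$\epsilon$-chart} if for each ball $B$ in its domain, of radius $r$ say, $\osc(B)\le\epsilon$ and $u_B|_B$ is 2-Lipschitz and changes distances by at most $\epsilon r$.

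We quote two local results about manifolds with $\Ric\ge0$. First, under Gromov--Hausdorff convergence to a smooth manifold of the same dimension, volumes converge \cite{Col}. Bounded harmonic functions then subconverge locally uniformly to harmonic functions, and the inner products of their gradients converge locally in $L^2$ \cite{AH}. The second result is due to Cheeger--Colding and Cheeger--Jiang--Naber.

\begin{theorem}[{\cite[Theorems 7.2 and 7.10]{CJN}}]\label{cjn}
Let $B_j$ be relatively compact balls with $\Ric\ge0$ whose volume ratios tend to the Euclidean value. Then there are harmonic maps $u_j\colon\frac12B_j\to\R^4$ with $\osc(\frac12B_j)\to0$. Any such maps restrict to $\epsilon_j$-charts on $\frac1{10}B_j$, with $\epsilon_j\to0$.
\end{theorem}

If $B'\subset B$ are balls of radii $r'$ and $r$ in an $\epsilon$-chart, then $u_B=Mu_{B'}$ where $MM^t=\fint_{B'}H_B$. Comparing successive dyadic scales gives
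\begin{equation}\label{drift}
|M|\le C,\qquad |M^{-1}|\le C(r/r')^{C\epsilon}.
\end{equation}
Also $\osc(B')\le C\osc(B)$ when the radii are comparable. By Bochner's formula the matrix
\[
\Delta H^{ab}=2\langle\nabla^2u^a,\nabla^2u^b\rangle+2\Ric(\nabla u^a,\nabla u^b)
\]
is non-negative, so $|\Delta H_B|\le\mu_B:=\Delta\tr H_B$. We measure the non-linear effects in $B$ by
\[
e(B)=r^{-2}\int_{\frac12B}\Big(|H_B-I|\,\mu_B+r^{-2}|H_B-I|^2\Big).
\]
Integration by parts, with functions of $u_B$ as cut-offs, gives
\begin{equation}\label{cacc}
\int_{\frac12B}\mu_B\le Cr^2\osc(B),\qquad \int_{\frac14B}|\nabla H_B|^2\le Cr^2e(B).
\end{equation}
Fix a cut-off function $\zeta_0$ on symmetric matrices, with small support and equal to $1$ near $0$.

\begin{lemma}\label{blowup}
Let $B_j$ be balls of radius $L$ in $\epsilon_j$-charts of positive metrics, with $\epsilon_j\to0$. Suppose that $\osc(B_j)\le Kc_j$ and $e(B_j)=o(c_j)$, where $c_j\to0$. Use $u_{B_j}$ as oriented coordinates with origin at the centre, and put $\zeta_j=\zeta_0(H_{B_j}-I)$. Then on $B_{L/5}(0)$, along a subsequence,
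\[
c_j^{-1}\zeta_j(H_{B_j}-I)\to k\ \text{ in }L^1,\qquad c_j^{-1}\zeta_jF_j\rightharpoonup F .
\]
Here $F$ is a linear curvature of mass at most $CKL^2$, $\fint|k|\le CK$ and $\Delta k=2\Ric(F)$. If balls $B_j'$ converge to a ball $B'\Subset B_{L/5}(0)$, then $c_j^{-1}\osc(B'_j)\to\fint_{B'}|k-\fint_{B'}k|$.
\end{lemma}

\begin{proof}
We drop the subscripts on $H$ and $\mu$. By hypothesis and \eqref{cacc}, the function $E=|H-I|\mu+|H-I|^2+|\nabla H|^2$ has integral $o(c_j)$ over $\frac14B_j$. On the support of $\zeta_j$ the metric is uniformly equivalent to the Euclidean one, its Christoffel symbols are $O(|\nabla H|)$, and $|F_j|\le C\mu$. The mass bound follows from \eqref{cacc}.

Let $a$ be the connection form of $\Lambda^+$ in the frame induced by $H^{-1/2}du$. Then $\zeta_jF_j=d(\zeta_ja)+O(E)$, so $F$ is closed. The components of $\zeta_jF_j$ in this frame and in the coordinates differ by $O(E)$. Hence $F$ is a linear curvature.

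Put $k_j=\zeta_j(H-I)$. The Laplacian of the metric is $H^{ab}\del_a\del_b$, so Bochner's formula gives
\begin{equation}\label{keq}
\del_a\del_ak_j=2\zeta_j\Ric_j+O(E)-\del_a\big((H^{ab}-\delta^{ab})\del_bk_j\big).
\end{equation}
The expression inside the last derivative is also $O(E)$. Therefore $k_j/c_j$ is locally precompact in $L^1$ and its limit satisfies the stated equation. The final assertion holds because $H-I-k_j=O(E)$, and because the volume form is $1+O(|H-I|)$ on the support of $\zeta_j$.
\end{proof}

The hypothesis on $e$ would fail for a thin cone singularity along a surface, which $\Ric\ge0$ allows. Inequality \eqref{tame} makes it automatic.

\begin{proposition}\label{energy}
There is $\epsilon>0$ such that the following hold for a ball $B$ of radius $r$ in an $\epsilon$-chart $u$ of a positive metric. We normalise the domain $B_0$ of $u$ to have radius $1$, and $u=u_{B_0}$.
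\begin{enumerate}
\item $e(B)\le C\osc(B)^2$.
\item Let $\Sigma$ be a set such that each subset of $u(\Sigma)$ of diameter $d$ lies within $\Lambda d^{3/2}$ of a 2-plane. If $r$ is small in terms of $\Lambda$, then for all $t>0$
\[
\int_{\frac1{20}B\,\cap\,\{\dist(u_B,\,u_B(\Sigma\cap B))<tr\}}|\nabla H_B|^2\le Ct^{6/5}r^2\osc(B)^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Call $\frac1{20}B$ the \emph{core} of $B$. For small $\kappa$, the \emph{children} of $B$ are the balls of radius $\kappa r$ centred on a maximal $\kappa r/20$-separated subset of the core. Their cores cover that of $B$. We claim that $\kappa$, $\eta$ and $\epsilon$ can be chosen so that
\begin{equation}\label{hyp}
e(B)\le\eta\osc(B)
\end{equation}
implies
\begin{equation}\label{step}
\sum\osc(B')^4\le\kappa^{-1}\osc(B)^4,\qquad {\sum}'\osc(B')^2\le\kappa^{-3/4}\osc(B)^2 .
\end{equation}
The first sum is over all children. The second is over those whose centres are mapped by $u_B$ to within $3\kappa r$ of any given 2-plane.

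If this failed for a fixed $\kappa$ and $\eta,\epsilon\to0$, we could apply Lemma~\ref{blowup} with $L=20$ and $c_j=\osc(B_j)$. The centres converge to a $\kappa$-separated set of points $z$ in the closed unit ball. Let $m_z$ be the mean oscillation of $k$ on $B_{20\kappa}(z)$. Writing $k$ as the sum of a harmonic function and a Newtonian potential, we have
\[
m_z\le C\kappa+C\sum_{\kappa\le t\le1/8,\ t\text{ dyadic}}\frac\kappa t\,\Theta(z,t).
\]
Lemma~\ref{linear} gives $\sum_z\Theta(z,t)^4\le C(t/\kappa)^4|\log t|^4$ and $\sum'_z\Theta(z,t)\le Ct\kappa^{-2}$. Hence $\sum m_z^4\le C|\log\kappa|^8$ and $\sum' m_z\le C\kappa^{-1}|\log\kappa|$. By H\"older's inequality, $\sum'm_z^2\le C\kappa^{-2/3}|\log\kappa|^4$. For small $\kappa$ this is a contradiction, which proves the claim. We fix $\kappa$ and $\eta$.

We prove (1) and \eqref{hyp} together, working upwards through the scales. Since the metric is smooth and $e(B)\le C\osc(B)\sup_B|H_B-I|$, inequality \eqref{hyp} holds for all sufficiently small balls in a given compact set. Suppose that it holds for the balls in $B$ of radius at most $r/2$. Cover $\frac12B$ by the cores of a bounded number of balls of radius $r/2$ centred in it, and take their descendants. For $z\in\frac12B$ choose a line of descent whose cores contain $z$, and let $f_m(z)$ be the value of $\osc$ on its $m$th member. Then
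\[
|H_B(z)-I|\le C\osc(B)+C\sum_mf_m(z).
\]
Iterating \eqref{step}, and using \eqref{cacc} and $\mu_B\le C\mu_{B'}$, we have
\[
r^{-4}\int f_m^4\le C\kappa^{3m}\osc(B)^4,\qquad r^{-2}\int f_m^3\,\mu_B\le C\kappa^m\osc(B)^4 .
\]
By H\"older's inequality and \eqref{cacc}, the second bound gives $r^{-2}\int f_m\mu_B\le C\kappa^{m/3}\osc(B)^2$. Summing over $m$ proves (1) for $B$, with a universal constant. If $C\epsilon\le\eta$ then (1) implies \eqref{hyp}, so the induction continues.

For (2), let $B'$ be $B$ or one of its descendants, of radius $r'$. By \eqref{drift}, $u_{B'}(\Sigma\cap B')$ lies within $C\Lambda r'^{\,3/2-C\epsilon}\le\kappa r'$ of a plane. So the second inequality in \eqref{step} can be iterated over the descendants which meet $\Sigma$. In the $m$th generation their cores cover the part of $\frac1{20}B$ within distance $\kappa^mr/2$ of $\Sigma$. By (1) and \eqref{cacc}, the integral of $|\nabla H_B|^2$ over this part is at most $C\kappa^{5m/4}r^2\osc(B)^2$. Finally, \eqref{drift} shows that $|u_B(z)-u_B(z')|<tr$ implies $d(z,z')\le Ct^{1/(1+C\epsilon)}r$. For small $\epsilon$ this gives (2).
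\end{proof}

\subsection{From convergent distances to controlled connections}\label{s:coord}

We return to the metrics $g_i$ on $U$ and fix a small $\epsilon$. By volume convergence and Theorem~\ref{cjn}, there is a finite open cover $\{U_\nu\}$ of $\overline U$ with $\epsilon$-charts $u_i^\nu$ for $g_i$ on fixed neighbourhoods of the $\overline U_\nu$. They converge to $g$-harmonic maps $u^\nu$, and $H_i^\nu\to H^\nu$ in $L^2$. The smooth maps $u^\nu$ inherit the lower bound $cd^{1+C\epsilon}$ on distances, so they are charts.

The transition maps are bounded in $C^{1,3/4}$. Indeed, by compactness and Taylor's theorem on $\R^4$, there is $\tau\in(0,1)$ such that, when $\epsilon$ is small, every harmonic function $v$ on a ball $B$ in an $\epsilon$-chart $u$ satisfies
\[
\inf_{\ell\text{ affine}}\ \sup_{\tau B}|v-\ell\circ u|\le\tau^{19/10}\sup_B|v| .
\]
Since $\ell\circ u$ is harmonic, this can be iterated. The image of a ball of radius $r$ contains one of radius $cr^{1+C\epsilon}$, so Campanato's criterion bounds $v\circ u^{-1}$ in $C^{1,3/4}$.

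Embed $U$ in a Euclidean space. Average the maps $\psi_i^\nu=(u^\nu)^{-1}\circ u_i^\nu$ with weights proportional to $\chi_\nu\circ\psi_i^\nu$, where $\{\chi_\nu\}$ is a partition of unity subordinate to the cover, and project back to $U$. The result $\psi_i$ is a fixed smooth function of the $u^\nu_i$, and the same function of the $u^\nu$ is the identity. Since the transition maps converge in $C^{1,1/2}$, the map $\psi_i$ is an embedding for large $i$, uniformly close to the identity. We replace $g_i$ by $\psi_{i*}g_i$. Then
\begin{equation}\label{chartconv}
u_i^\nu\to u^\nu\quad\text{in }C^{1,1/2}.
\end{equation}

From here on norms and derivatives on $U$ refer to $g$. Put $h=g_i-g$. Let $\hat h$ be $h$ times a cut-off function of $|h|$ which is $1$ for $|h|\le1/4$ and $0$ for $|h|\ge1/2$, and put $G=|\nabla\hat h|$. Then
\begin{equation}\label{Gbound}
G\le C\Big(1+\sum_\nu|\nabla H^\nu_i|\Big),\qquad \hat h\to0\ \text{ in }W^{1,1},
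\end{equation}
the sum being over the charts used to define $\psi_i$ at the point in question. The inequality holds because the Christoffel symbols are given by the $g_i$-Hessian of $\psi_i$, which is expressed through the $H^\nu_i$ and their first derivatives. In particular $G$ is bounded in $L^2$. For the convergence it is then enough to show that $\del H^\nu_i\to\del H^\nu$ in measure in each chart. Dropping $\nu$, put $k_i=\zeta_0(H_i-H)(H_i-H)$. As in \eqref{keq}, $\del_a(H^{ab}\del_bk_i)$ is the sum of a term bounded in $L^1$ and the divergence of $(H-H_i)\del k_i$, which tends to zero in $L^{3/2}$. So $k_i$ is locally precompact in $W^{1,1}$, and its limit is zero.

For a symmetric tensor $k$ with $|k|\le1/2$, the square root of $g^{-1}(g+k)$ identifies $\Lambda^+_{g+k}$ with $\Lambda^+_g$, and hence with $\R^3$ by means of the $\omega_j$. Write $\sigma_k\colon\Lambda^2TU\to\R^3$ for the resulting map $\sigma$, and abbreviate $\sigma_{\hat h}$ to $\sigma$. Let $\zeta$ be a cut-off function of $|h|$ which is $1$ for $|h|\le1/8$ and $0$ for $|h|\ge1/4$. Let $a$ be $\zeta$ times the connection form of $\Lambda^+_{g+\hat h}$. Since the $\omega_j$ are $g$-parallel,
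\begin{equation}\label{structure}
|a|\le CG,\qquad \langle da(\xi),\sigma(\xi)\rangle=\zeta q(\xi)+O(G^2|\xi|^2),
\end{equation}
where $q$ is that of $g_i$.

We now introduce the scale down to which a H\"older estimate holds. Let $\osc(z,r)$ be the largest value of $\osc$ on the $g_i$-ball $B_r(z)$ among the charts with $z\in U_\nu$. Let $\delta>0$ be small. Until it is fixed in \S\ref{s:fix}, constants $C$ are independent of it. Choose $r_0$ small, with $r_0^{1-\alpha}\ll\delta$, and put
\[
s(z)=\sup\{r\in(0,r_0]:\osc(z,r)\ge\delta r^\alpha\},\qquad \sup\emptyset=0 .
\]
For the limit metric $\osc(z,r)\le Cr$, so $\sup s\to0$ as $i\to\infty$. For each $i$ the non-zero values of $s$ are bounded below, because $g_i$ is smooth.

If $s(z)\le r\le r_0$, summing over dyadic scales shows that the mean of $H^\nu_i$ on $B_r(z)$ is within $C\delta$ of $H^\nu(z)$. By \eqref{chartconv}, the normalised chart of this ball is therefore uniformly bi-Lipschitz for $g$. In the same way, $s(z)=0$ implies $|h(z)|\le C\delta$.

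\subsection{Restricting the connection to a surface}\label{s:trace}

Let $w$ be a section of $N$ with $\|w\|_{C^{1,\alpha}}\le\sqrt\delta$. In a local trivialisation of $N$, straighten its graph by the map
\[
(x,y)\mapsto\big(x,\;y+w_{|y|}(x)\big),
\]
where a subscript $|y|$ denotes mollification at that scale by an even kernel. This map is $C^{1,\alpha}$-close to the identity. It is smooth for $y\ne0$, with second derivatives $O(|y|^{\alpha-1})$. We use the resulting coordinates, in which the graph is $\{y=0\}$ and
\[
|\del\sigma|\le CG_1,\qquad G_1:=G+|y|^{\alpha-1}.
\]
Let $r_1$ be a small multiple of $r_0$. For $s(w(x_0))\le r\le r_1$ and $0<t\le1$, Proposition~\ref{energy}(2) and \eqref{Gbound} give
\begin{equation}\label{tube}
\fint_{D_{2r}(x_0)\times D_{tr}}\big(\delta^{-2}G^2+G_1^2\big)\le Cr^{2\alpha-2}t^{-4/5},
\qquad
\int_{D_{2r}(x_0)\times D_{tr}}\frac{\delta^{-2}G^2+G_1^2}{|y|}\le Cr^{1+2\alpha}t^{1/5}.
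\end{equation}
The second estimate is the sum of the first over dyadic tubes.

Let $e$ be one of $\del_{x_1},\del_{x_2}$ and let $e'$ be the other. For a bounded constant vector $V$, \eqref{structure} and $q\ge0$ give the monotonicity property
\begin{equation}\label{mono}
\del_V\langle a(e),\sigma(e\wedge V)\rangle\le\del_e\langle a(V),\sigma(e\wedge V)\rangle+CG_1^2 .
\end{equation}

\begin{lemma}\label{trace}
If $\Phi$ is continuous, compactly supported, and locally Lipschitz for $y\ne0$, then
\begin{equation}\label{T}
\Big|\int_{y=0}\Phi\,a(e)\,dx\Big|\le C\int\frac{|a||\nabla\Phi|+G_1^2|\Phi|}{|y|}\,dx\,dy .
\end{equation}
Moreover, for $i$ large independently of $w$, the following holds. If $r\ge s(w(x_0))$ and $\phi$ is a 1-form on $S$ supported in $D_r(x_0)$, with $\sup|\phi|+r^\alpha[\phi]_\alpha\le1$, then
\begin{equation}\label{T2}
\Big|\int_S\phi\wedge w^*a\Big|\le C\delta r^{1+\alpha}.
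\end{equation}
\end{lemma}

\begin{proof}
First let $\Phi\ge0$, and let $V=\pm e'+n$ with $n$ a unit vector in $\R^2_y$. Multiply \eqref{mono} by $\Phi$ and integrate over the half-space $\{(x,\rho n):\rho>0\}$. This gives
\[
-\int_{y=0}\Phi\,\langle a(e),\sigma(e\wedge V)\rangle\le C\int_0^\infty\!\!\int\big(|a||\nabla\Phi|+G_1^2\Phi\big)(x,\rho n)\,dx\,d\rho .
\]
The left side is linear in $V$. Average over the sign and over $n$ with the positive weight $2+\langle V,V_0\rangle$, where $V_0$ is a unit vector in $e^\perp$. Doing the same with $-V_0$, and letting $V_0$ run through the coordinate vectors, we bound $|\int_{y=0}\Phi\langle a(e),\sigma(e\wedge V_0)\rangle|$ by the right side of \eqref{T}. Taking positive and negative parts removes the sign condition on $\Phi$. The map $V_0\mapsto\sigma(e\wedge V_0)$ is an isomorphism $e^\perp\to\R^3$, whose inverse is bounded and has derivative $O(G_1)$. Multiplying $\Phi$ by the entries of the inverse proves \eqref{T}.

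For $r\le r_1$, apply \eqref{T} to $\Phi=\chi(y/r)\phi_{|y|}(x)$, where $\phi$ now stands for a coefficient of the form. Then $|\nabla\Phi|\le Cr^{-\alpha}|y|^{\alpha-1}$, so $\int|\nabla\Phi|^2/|y|\le Cr$. Now \eqref{T2} follows from \eqref{tube} and the Cauchy--Schwarz inequality.

For larger $r$, split $\phi$ into pieces of size $r_1$. It suffices to show that the integral of each piece tends to zero uniformly as $i\to\infty$. Use the cut-off $\chi(y/tr_1)$ in $\Phi$. By \eqref{tube} the second term in \eqref{T} is $O(t^{1/5})$. For fixed $t$ the first term tends to zero, since thin tubes contribute little by \eqref{tube}, and $a\to0$ in $L^1$ by \eqref{Gbound}.
\end{proof}

\subsection{Deforming the sphere}\label{s:fix}

We need a Lipschitz majorant for $s\circ w$. For each dyadic $r$ let $Z_r$ be a maximal $r$-separated subset of $\{z\in U:r/2<s(z)\le r\}$. For a given $i$ the union of these sets is finite. Define a function on $S$ by
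\begin{equation}\label{rho}
\varrho(x)=\max_r\max_{z\in Z_r}\big(10r-|z-w(\pi z)|-d(x,\pi z)\big)_+ ,
\end{equation}
with $\varrho=0$ if all the $Z_r$ are empty. It is 1-Lipschitz and depends continuously on $w$. Also $\varrho\ge s\circ w$, and $\sup\varrho\to0$ as $i\to\infty$.

Regard tensors on $U$ as matrix-valued functions by means of a fixed frame. Let $k_w(x)$ be the average of $\hat h$, against a smooth kernel, over the ball of radius $\varrho(x)$ about $w(x)$. For a function $f$ on $S$, let $\mathcal Mf(x)$ be the similar average over the disc of radius $\varrho(x)$ about $x$. Where $\varrho=0$ these are the pointwise values.

We use the following observation. Suppose that $f(x,r)$ has first derivatives bounded by $Kr^{\alpha-1}$ in the region $r\ge\varrho(x)$. Then $x\mapsto f(x,\varrho(x))$ has $C^\alpha$ seminorm at most $CK$. Indeed, two points of the graph of $\varrho$ over points at distance $d$ can be joined by going up by $2d$, across, and down. Together with \eqref{tube} and \eqref{Gbound}, this gives $\|k_w\|_{C^\alpha}\le C\delta$ for large $i$.

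Let $\xi_w$ be the tangent bivector of the graph of $w$, and put
\[
\theta=\sigma_{k_w}(\xi_w)/|\sigma_{k_w}(\xi_w)|\colon S\to S^2 .
\]
Its values are close to $(1,0,0)$. Complete it to an oriented orthonormal frame $\theta,t_2,t_3$ which is a smooth function of $\theta$. With $\nabla=d+w^*a\,\times$, define 1-forms on $S$ by
\[
\beta_j=\langle\nabla\theta,t_j\rangle,\qquad \lambda=\langle\nabla t_2,t_3\rangle=\langle dt_2,t_3\rangle+\langle w^*a,\theta\rangle .
\]
If $\theta$ is Lipschitz and $F_a$ is the curvature of $a$, then
\begin{equation}\label{dlambda}
d\lambda=\langle w^*F_a,\theta\rangle-\beta_2\wedge\beta_3\in L^\infty .
\end{equation}
This is the pull-back of Reznikov's form for the connection $a$.

\begin{proposition}\label{sphere}
If $\delta$ is small, then for all large $i$ there is $w$ with $\|w\|_{C^{1,\alpha}}\le\sqrt\delta$ for which $\theta$ is Lipschitz, $[\theta]_\alpha\le C$, and $d\lambda>0$ almost everywhere on $\{\varrho=0\}$.
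\end{proposition}

\begin{proof}
Choose an orientation-reversing stereographic coordinate on $S^2$ centred at $(1,0,0)$. The coordinate of $\theta$ has the form $\mathcal Dw+\mathcal N(w)$, where $\mathcal D$ is its linearisation in $w$ for the metric $g$, and
\[
\|\mathcal N(w)\|_{C^\alpha}\le C\big(\|w\|_{C^{1,\alpha}}^2+\|k_w\|_{C^\alpha}\big)\le C\delta .
\]
Up to a constant factor and conjugation, $\mathcal Dw=*d(\iota_w\Omega|_S)$, where $\Omega$ is the holomorphic symplectic form. The map $w\mapsto\iota_w\Omega|_S$ identifies $N$ with $\Lambda^{1,0}S$. As $S$ has genus zero, $\mathcal D$ is an isomorphism from $C^{1,\alpha}(N)$ onto the complex $C^\alpha$ functions of mean zero.

The covariant derivative of a map $S\to S^2$ with coordinate $\vartheta$ is $d\vartheta+b(\vartheta)\cdot w^*a$, where $b$ is a fixed smooth function. Consider the pairs $(w,\vartheta)\in C^{1,\alpha}\times C^\alpha$ with both norms at most $\sqrt\delta$. Given such a pair, let $f$ be the solution of mean zero of
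\[
\delb f=-\big(b(\vartheta)\cdot w^*a\big)^{0,1},
\]
which exists because $S$ has genus zero. Set
\[
\vartheta'=\mathcal Mf+\text{const},\qquad w'=\mathcal D^{-1}\big(\vartheta'-\mathcal N(w)\big),
\]
choosing the constant so that $\vartheta'-\mathcal N(w)$ has mean zero.

Let $f(x,r)$ be the average of $f$ at scale $r\ge\varrho(x)$. A first derivative of the averaging kernel, with respect to $x$ or $r$, has integral zero. So it equals $\delb\gamma$ for a $(1,0)$-form $\gamma$ with $|\nabla^m\gamma|\le C(r+d(x,\cdot))^{-2-m}$ for $m=0,1$. Integrate by parts, split $\gamma$ over dyadic annuli about $x$ and apply \eqref{T2}. The derivative of $f(x,r)$ is then at most
\[
C\delta\sum_{m\ge0}(2^mr)^{\alpha-1}\le C\delta r^{\alpha-1}.
\]
Hence $[\mathcal Mf]_\alpha\le C\delta$, and so $w'$ and $\vartheta'$ have norms at most $C\delta\le\sqrt\delta$. Our set of pairs is convex and compact in $C^1\times C^0$. The map $(w,\vartheta)\mapsto(w',\vartheta')$ is continuous in this topology, since $a$ and $\hat h$ are smooth. By Schauder's theorem it has a fixed point.

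At the fixed point $\vartheta$ is the coordinate of $\theta$. Since $f\in C^{1,\alpha}$, the function $\vartheta$ is Lipschitz. On $\{\varrho=0\}$ the difference $\vartheta-f$ is constant, so $d\vartheta=df$ almost everywhere on this set. There the covariant derivative of $\vartheta$ has type $(1,0)$, which means that $\beta_2\wedge\beta_3\le0$. Moreover $|h|\le C\delta$ at the corresponding points of the graph. So $F_a=F$ at these points and $\theta$ is the true twistor lift for $g_i$. The first term in \eqref{dlambda} is therefore a positive multiple of $q(\xi_w)>0$.
\end{proof}

We now fix $\delta$, and for each large $i$ a section $w$ given by the proposition.

\subsection{The integral near a breakdown of the H\"older estimate}\label{s:flux}

A \emph{bump of size $r$} is a function $\phi$ on $S$, supported in a disc $D_r(x_0)$ with $\varrho(x_0)\le r\le r_1$, such that $|\nabla^m\phi|\le Cr^{-m}$ for $m\le2$. We use the coordinates of \S\ref{s:trace} and put $\xi=\del_{x_1}\wedge\del_{x_2}$.

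\begin{lemma}\label{flux}
Let $\phi$ be a bump of size $r$ and let $c_0=|\sigma_{k_w}(\xi)|$ at $(x_0,0)$. For $0<t\le1$,
\begin{equation}\label{fluxeq}
\Big|c_0\int_S\phi\,d\lambda-\fint_{D_{tr}}\int\phi(x)\,\zeta q(\xi)\,dx\,dy\Big|\le C\big(t^{1/10}r^\alpha+t^{-4/5}r^{2\alpha}\big).
\end{equation}
In particular, if $\phi\ge0$, the choice $t=r$ gives
\begin{equation}\label{loss}
\int_S\phi\,d\lambda\ge-Cr^{\alpha+1/10}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int\phi\,d\lambda=-\int d\phi\wedge\lambda$. Up to an exact form, $\langle dt_2,t_3\rangle$ is the pull-back by $\theta$ of a smooth 1-form which vanishes at $\theta(x_0)$. As $\alpha>1/2$, Young's estimate for Stieltjes integrals of H\"older functions \cite{You}, applied along the coordinate lines, shows that this term contributes $O(r^{2\alpha})$.

Put $\ell=\langle a,\sigma(\xi)\rangle$. We next replace $c_0\langle a,\theta\rangle$ by $\ell$. On $Q=D_r(x_0)\times D_r$ the function $v=c_0\theta_{|y|}-\sigma(\xi)$ satisfies $|\nabla v|\le CG_1$. Its mean is $O(r^\alpha)$, because $\fint_Q|\hat h-k_w(x_0)|\le Cr^\alpha$ by \eqref{tube}. Integrating by parts with $\dv(y/|y|)=1/|y|$, and then using Poincar\'e's inequality, we get
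\[
\int_Q\frac{|v|^2}{|y|}\le C\int_Q\big(r^{-1}|v|^2+r|\nabla v|^2\big)\le Cr^{3+2\alpha}.
\]
Applying \eqref{T} to the components of $\chi(y/r)\,v\,\del\phi$ shows that the replacement costs $O(r^{2\alpha})$.

Now we move $\ell$ off the surface. Let $\psi$ be the positive or negative part of a first derivative of $\phi$. For $n\in D_1$ put $\tau=\sqrt t$ and $V=\pm e'+\tau n$. Then $\sigma(e\wedge V)=\pm\sigma(\xi)+\tau\sigma(e\wedge n)$, and both signs occur. Set
\[
J(\rho)=\int\psi(x)\,\langle a(e),\sigma(e\wedge V)\rangle\big((x,0)+\rho V\big)\,dx,\qquad 0\le\rho\le\tau r .
\]
Let $m_1(y)$ and $m_2(y)$ be the integrals of $|a|$ and of $G_1^2$ over $D_{2r}(x_0)\times\{y\}$. By \eqref{mono} and \eqref{T},
\begin{gather*}
J'(\rho)\le Cr^{-2}m_1(\rho\tau n)+Cr^{-1}m_2(\rho\tau n),\\
J(0)=\pm\int_{y=0}\psi\,\ell(e)+O(\tau r^\alpha),\qquad
J(\tau r)=\pm\int_{y=trn}\psi\,\ell(e)+O\big(\tau r^{-1}m_1(trn)\big).
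\end{gather*}
By \eqref{tube}, the means of $m_1$ and $m_2$ over $D_{t'r}$ are at most $Cr^{1+\alpha}t'^{-2/5}$ and $Cr^{2\alpha}t'^{-4/5}$. Integrate in $\rho$, average over $n$ and use both signs. Since $\tau t^{-2/5}=t^{1/10}$, we find that $\int_{y=0}\psi\,\ell(e)$ differs from the mean of $\int\psi\,\ell(e)$ over $y\in D_{tr}$ by at most the right side of \eqref{fluxeq}.

Finally, on each plane $y=\text{const}\ne0$, \eqref{structure} gives $-\int d\phi\wedge\ell=\int\phi\,\zeta q(\xi)\,dx+O(m_2(y))$. Averaging this over $D_{tr}$ proves \eqref{fluxeq}.
\end{proof}

Call $z\in Z_r$ \emph{active} if its term attains the maximum in \eqref{rho} at some point $x_z$ with $\varrho(x_z)>0$. Then $\varrho(x_z)\le10r$ and $d(z,w(x_z))\le Cr$. For dyadic $L\ge8$, let $\phi_{z,L}$ be a bump of size $2Lr$, with values in $[0,1]$, which is supported in $D_{2Lr}(x_z)$ and equals $1$ on $D_{Lr}(x_z)$.

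\begin{proposition}\label{gain}
There are $K$ and $c>0$ such that, for all large $i$, every active $z\in Z_r$ satisfies
\[
\int_S\phi_{z,K}\,d\lambda\ge cr^\alpha .
\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence of active points, with $i\to\infty$ and $K\to\infty$, for which the integral is at most $o(r^\alpha)$. Since $\sup s\to0$, we may let $i$ grow so quickly that $K^2r^{1/10}\to0$. Fix $L$. The difference $\phi_{z,K}-\phi_{z,L}$ is a sum of non-negative bumps of dyadic sizes up to $2Kr$. So by \eqref{loss}
\[
\int\phi_{z,L}\,d\lambda\le o(r^\alpha)+C(Kr)^{\alpha+1/10}=o(r^\alpha).
\]
For fixed $t$, Lemma~\ref{flux} now gives
\begin{equation}\label{smallflux}
\fint_{D_{tLr}}\int_{D_{Lr}(x_z)}\zeta q(\xi)\,dx\,dy\le Ct^{1/10}(Lr)^\alpha+o(r^\alpha).
\end{equation}

Choose a chart in which $\osc(B_{s(z)}(z))=\delta s(z)^\alpha$. In it, $\osc(B_{Lr}(z))\le\delta(Lr)^\alpha$ for each fixed $L\ge1$, and $e(B_{Lr}(z))=o(r^\alpha)$ by Proposition~\ref{energy}. The volume ratios of these balls tend to the Euclidean value, by volume convergence and the Bishop--Gromov inequality. In view of Theorem~\ref{cjn}, we can rescale by $r^{-1}$ and apply Lemma~\ref{blowup} with $c_j=r^\alpha$, for every $L$. Changing $L$ changes $k$ only by a constant. A diagonal argument thus gives a linear curvature $F$ on $\R^4$ and a solution of $\Delta k=2\Ric(F)$. They satisfy $|F|(B_L)\le CL^{2+\alpha}$, and the mean oscillation of $k$ on $B_L$ is at most $CL^\alpha$. By the choice of chart, and since $s(z)>r/2$, the function $k$ is not constant.

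By \eqref{chartconv}, the rescaled coordinates $(x,y)$ converge in $C^1$ to affine coordinates on $\R^4$. The cut-offs of Lemma~\ref{blowup} are at most $\zeta$, because $\delta$ and the support of $\zeta_0$ are small. As $q(\xi)\ge0$, inequality \eqref{smallflux} passes to the limit. After changing to orthonormal coordinates adapted to the plane $\{y=0\}$, it is the second hypothesis of Lemma~\ref{liouville}. Hence $F=0$. But then $k$ is harmonic with sublinear growth, and so is constant, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}\label{s:end}

The negative case follows from Proposition~\ref{minimal} and \eqref{adj}, since $S\cdot S=-2$. In the positive case, let $n_r$ be the number of active points of $Z_r$ and put
\[
E=\sum_rn_r\,r^{\alpha+1/10}<\infty .
\]
Take a Whitney partition of unity on the open set $\{\varrho>0\}$. It consists of non-negative bumps whose sizes $r_Q$ are comparable to the values of $\varrho$ on their supports. At each point of this set, $\varrho$ equals the term of an active point in \eqref{rho}, which is a cone of slope one and height at most $10r$. Since $\alpha+1/10>1$,
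\[
\sum_Qr_Q^{\alpha+1/10}\le C\int_{\{\varrho>0\}}\varrho^{\alpha+1/10-2}\le CE .
\]
Let $\psi\colon S\to[0,1]$ be smooth, with $|\nabla^m\psi|\le C\varrho^{-m}$ for $m\le2$ wherever $\varrho>0$. Its products with the Whitney bumps are again bumps. So \eqref{loss} and Proposition~\ref{sphere} give
\begin{equation}\label{total}
\int_S\psi\,d\lambda\ge-CE .
\end{equation}

Fix $r$ and let $\phi$ be the sum of the $\phi_{z,K}$ over the active points of $Z_r$. These points are $r$-separated, so the supports have bounded overlap and $\phi\le C_1$. On the support of $\phi$ we have $\varrho\le(2K+10)r$. Hence \eqref{total} applies to $\psi=1-\phi/C_1$. Using $\int_Sd\lambda=0$ and Proposition~\ref{gain}, we obtain
\[
c\,n_rr^\alpha\le\int_S\phi\,d\lambda\le CE .
\]
Multiply by $r^{1/10}$ and sum over the dyadic $r\le2\sup s$. This gives $E\le C(\sup s)^{1/10}E$. As $\sup s\to0$, it follows that $E=0$ for large $i$, so that $\varrho$ vanishes identically. By Proposition~\ref{sphere}, the exact form $d\lambda$ is then positive almost everywhere on $S$. This is impossible, and Theorem~\ref{main} is proved. \qed

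\end{document}
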